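\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\KV}{K_0(\textup{Var})}
\newcommand{\KH}{K_0(\textup{HS})}
\newcommand{\vir}{\textup{vir}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{Classes of generalized Kummer schemes via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Morrison and Shen for the class of a generalized Kummer scheme in the Grothendieck ring of Hodge structures, in every dimension. After multiplication by $s\geq 1$ copies of a suitable symmetric product, the Hilbert scheme of points becomes piecewise isomorphic to a symmetric product, whose Kummer fiber is computed by an isogeny. The resulting identity is polynomial in $s$, and the formula is its constant term. No power structure or relative Grothendieck ring is used.
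\end{abstract}

\maketitle

\section{Introduction.}

The ground field is $\C$. Fix an abelian variety $A$ of dimension $g$, a smooth quasi-projective variety $X$ of dimension $d$, and a Zariski locally trivial fibration $p:X\to A$ with fiber $Y$. A finite subscheme $Z\subset X$ determines the point $\sum_x \operatorname{length}(\mathcal{O}_{Z,x})\,p(x)$ of $A$. For $n\geq 1$, the \emph{generalized Kummer scheme}
\[ K_n(X)\subset \Hilb^n(X) \]
is the fiber of this map over zero. The construction goes back to Beauville \cite{B}.

For $g=0$ one gets the whole Hilbert scheme, whose Hodge--Deligne polynomial was expressed through punctual Hilbert schemes by Cheah \cite{Ch}. Gusein-Zade, Luengo and Melle-Hern\'andez lifted her formula to the Grothendieck ring of varieties by means of their power structure \cite{GLM1,GLM2}. For an abelian surface, the Hodge numbers of $K_n(A)$ are due to G\"ottsche and Soergel \cite{GS}, and Nieper-Wi{\ss}kirchen \cite{NW} gave another approach through twisted cohomology. In higher dimension, Euler characteristics were found by Shen \cite{S} and by Gulbrandsen and Ricolfi \cite{GR}.

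Morrison and Shen \cite[Theorem 3.4]{MS} obtained a formula valid for all $g$ and $d$. Let $H_m$ be the Hilbert scheme of length $m$ subschemes of $\bA^d$ supported at the origin, and define classes $[W_m]\in\KV$ by
\begin{equation}\label{W}
\sum_{m\geq 0}[H_m]t^m=\prod_{m\geq 1}\ \sum_{b\geq 0}\Sym^b([W_m])\,t^{mb}.
\end{equation}
For a partition $\alpha$, write $b_m(\alpha)$ for the multiplicity of the part $m$ and $g(\alpha)$ for the greatest common divisor of the parts. Their formula, in the Grothendieck ring $\KH$ of rational Hodge structures, is
\begin{equation}\label{main}
[A]\cdot[K_n(X)]=\sum_{\alpha\vdash n}g(\alpha)^{2g}\prod_{m\geq 1}\Sym^{b_m(\alpha)}\big([X]\cdot[W_m]\big).
\end{equation}
We reprove it as Theorem \ref{general}. Their explicit formulas for surfaces and for virtual motives of 3-folds follow from the same argument (Theorems \ref{surface} and \ref{threefold}).

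The difficulty in \eqref{main} is that $[W_m]$ need not be the class of a variety, so the right hand side does not describe a space over $A$ whose fiber one could take. In \cite{MS} this is handled by building a power structure on the semiring of varieties over $A$ with its convolution product, extending it to virtual classes, and computing how it interacts with multiplication maps on $A$. A step of the argument of \cite{GS} is then quoted to pass to the fiber over zero.

Our strategy is to take fibers of actual varieties only. A two-line recursion gives graded varieties $U,V$ and an \emph{isomorphism} $H\times\Sym(V)\cong\Sym(U)$, where $H=\coprod H_m$. Applying it at each point of $X$ identifies, piecewise and over $A$,
\[ \Hilb(X)\times\Sym(X\times V)^s\quad\text{with}\quad \Sym\big(X\times(U\sqcup \underbrace{V\sqcup\dots\sqcup V}_{s-1})\big) \]
for all $s\geq1$. An isogeny computes the fiber over zero on the right. Both sides depend polynomially on $s$, and $s=0$ gives \eqref{main}. The proof quotes only the two standard facts recalled in Section \ref{graded}; in particular it does not assume Cheah's formula.

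Several ingredients come from earlier work. The labelled configuration spaces, the bijection of Lemma \ref{spread} and the local coordinates of Lemma \ref{hilb} are those of \cite{GLM1,GLM2}, and they are used over $A$ in \cite{MS}. Lemma \ref{isogeny} is a form of \cite[Lemma 2.8]{MS} and uses the translation map of \cite{GS}. Writing a series of classes as a quotient of effective series is familiar from \cite{GLM1} and \cite[Theorem 2.2]{MS}. What we add is that this can be done by an isomorphism of varieties, after which ordinary polynomial interpolation replaces the power structure. All four lemmas are proved below.

\section{Symmetric Products over an Abelian Variety.}

\subsection{Graded varieties}\label{graded}
A variety is a reduced quasi-projective scheme, possibly reducible or empty. Hilbert schemes and fibers are given their reduced structure. We use two standard facts.
\begin{enumerate}
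\item[(a)] If $Z\to Z'$ is a bijective morphism, then $[Z]=[Z']$ in $\KV$. (In characteristic zero it is an isomorphism over a dense open set; apply Noetherian induction.)
\item[(b)] The groups $H^*_c(Z,\Q)$ carry mixed Hodge structures, compatible with proper pullback and the K\"unneth formula, and their alternating sum defines a ring homomorphism $\KV\to\KH$ \cite{D,PS}. For a finite group $G$ acting on $Z$ one has $H^*_c(Z/G,\Q)=H^*_c(Z,\Q)^G$.
\end{enumerate}
The group $\KH$ is free on the simple Hodge structures, so it has no torsion.

Put $\zeta_{[Z]}(t)=\sum_b[\Sym^b(Z)]t^b$. A cycle on $Z$ splits into its parts on a closed subset and on the complement. Hence this extends to series
\[ \zeta_c(t)=\sum_{b\geq0}\Sym^b(c)\,t^b=1+ct+\cdots\quad(c\in\KV),\qquad \zeta_{c+c'}=\zeta_c\,\zeta_{c'}, \]
which is how symmetric powers of a class are defined. Solving degree by degree, any series with constant term $1$ equals $\prod_{m\geq1}\zeta_{w_m}(t^m)$ for unique classes $w_m$. We call them its \emph{exponents}. Thus \eqref{W} says that the $[W_m]$ are the exponents of $\sum[H_m]t^m$.

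A \emph{graded variety} is a disjoint union $M=\coprod_{m\geq0}M_m$ of varieties; points of $M_m$ have degree $m$. It is \emph{positive} if $M_0$ is empty and \emph{pointed} if $M_0$ is a single point $*$. We write $M_+=\coprod_{m\geq1}M_m$, and $sM$ for the disjoint union of $s$ copies of $M$. Degrees add in products, and an ungraded variety is placed in degree zero. For positive $T$, the effective zero-cycles on $T$, graded by the sum of the degrees of their points, form a pointed graded variety $\Sym(T)$. We have
\begin{equation}\label{sym}
\Sym(T)_n=\coprod_{\alpha\vdash n}\prod_{m\geq1}\Sym^{b_m(\alpha)}(T_m),\qquad \Sym(T\sqcup T')=\Sym(T)\times\Sym(T').
\end{equation}

\begin{lemma}\label{complete}
For every pointed graded variety $B$ there are positive graded varieties $U,V$ and a graded isomorphism
\[ B\times\Sym(V)\cong\Sym(U). \]
The exponents of $\sum[B_m]t^m$ are $w_m=[U_m]-[V_m]$.
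\end{lemma}
\begin{proof}
Given the parts $U_{<m}$ and $V_{<m}$ of degree less than $m$, define
\[ U_m=\big(B\times\Sym(V_{<m})\big)_m,\qquad V_m=\Sym(U_{<m})_m. \]
A cycle of degree $m$ is either a single point of degree $m$ or is made of points of smaller degree. So for $m\geq1$ both $B\times\Sym(V)$ and $\Sym(U)$ have $U_m\sqcup V_m$ as their part of degree $m$. Taking classes gives $\big(\sum[B_m]t^m\big)\prod\zeta_{[V_m]}(t^m)=\prod\zeta_{[U_m]}(t^m)$, which determines the exponents.
\end{proof}

\subsection{Configurations}
For the rest of this section $X$ need not be smooth. If $T$ is positive, there is a morphism
\[ \pi:\Sym(X\times T)\to A,\qquad \sum_i(x_i,\beta_i)\mapsto\sum_i\deg(\beta_i)\,p(x_i). \]
If $B$ is pointed, let $C(X,B)\subset\Sym(X\times B_+)$ be the open set of cycles $\sum(x_i,\beta_i)$ with the $x_i$ pairwise distinct. Its points are the functions $X\to B$ that equal $*$ outside a finite set. On a product of such spaces we add the maps $\pi$.

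\begin{lemma}\label{spread}
For $B$ pointed and $T$ positive there is a bijective morphism
\[ C(X,B\times\Sym(T))\to C(X,B)\times\Sym(X\times T) \]
preserving the degree and $\pi$.
\end{lemma}
\begin{proof}
Send $\sum_i(x_i,\beta_i,\gamma_i)$, where $\beta_i\in B$ and $\gamma_i\in\Sym(T)$, to
\[ \Big(\sum_{\beta_i\neq *}(x_i,\beta_i),\ \sum_i\{x_i\}\times\gamma_i\Big). \]
The condition $\beta_i\neq*$ is open and closed, so this is a morphism on ordered tuples. It is invariant under reordering and therefore descends. It is bijective because a cycle on $X\times T$ is the same as a finitely supported function $X\to\Sym(T)$. The degree carried by each point of $X$ is unchanged, hence so are the total degree and $\pi$.
\end{proof}

\subsection{Kummer fibers}
For a graded variety $M$ with a map $\pi:M\to A$, put
\[ F_n(M)=M_n\cap\pi^{-1}(0). \]
By (a), a bijective morphism preserving the degree and $\pi$ preserves $[F_n]$. The next lemma is the only step that needs cohomology.

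\begin{lemma}[cf. \cite{GS}, {\cite[Lemma 2.8]{MS}}]\label{isogeny}
For positive $T$ and $n\geq1$ we have, in $\KH$,
\[ [A]\cdot[F_n(\Sym(X\times T))]=\sum_{\alpha\vdash n}g(\alpha)^{2g}\prod_{m\geq1}[\Sym^{b_m(\alpha)}(X\times T_m)]. \]
\end{lemma}
\begin{proof}
Cut $A$ into locally closed pieces $A_j$ over which $p$ is trivial. Then $\coprod A_j\times Y$ maps bijectively over $A$ to both $X$ and $A\times Y$, and the induced maps of symmetric products are bijective. So we may take $X=A\times Y$ and then, replacing $T$ by $Y\times T$, take $X=A$.

Fix $\alpha=(m_1,\dots,m_l)$ and put $e=g(\alpha)$, $P=\prod_i T_{m_i}$ and $G=\prod_m S_{b_m(\alpha)}$. The part of $\Sym(A\times T)_n$ indexed by $\alpha$ in \eqref{sym} is $(A^l\times P)/G$. On it $\pi=e\lambda$, where
\[ \lambda:A^l\to A,\qquad \lambda(a)=\sum_i (m_i/e)\,a_i \]
is $G$-invariant. The fiber over zero is thus the disjoint union of the varieties $(N_\tau\times P)/G$, where $N_\tau=\lambda^{-1}(\tau)$ and $\tau$ runs over the $e^{2g}$ points of $A[e]$. It suffices to show that, for each $\tau$,
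\begin{equation}\label{piece}
[A]\cdot[(N_\tau\times P)/G]=[(A^l\times P)/G].
\end{equation}

The integers $m_i/e$ have greatest common divisor $1$, so a change of coordinates in $\textup{GL}_l(\mathbb{Z})$ turns $\lambda$ into a projection. Hence $N_0\cong A^{l-1}$, and $N_\tau$ is a translate of $N_0$. Consider
\[ u_\tau:A\times N_\tau\to A^l,\qquad (c,a)\mapsto(a_1+c,\dots,a_l+c). \]
The map $u_0$ is a homomorphism of abelian varieties of equal dimension with kernel isomorphic to $A[n/e]$, so it is an isogeny. Since $u_\tau$ differs from $u_0$ by translations, it is finite and induces an isomorphism on rational cohomology. It is $G$-equivariant, with $G$ acting trivially on the first factor. By the K\"unneth formula, $u_\tau\times\textup{id}_P$ induces a $G$-equivariant isomorphism of mixed Hodge structures on $H^*_c(-,\Q)$. Taking invariants gives \eqref{piece}.
\end{proof}

\begin{theorem}\label{labels}
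Let $B$ be a pointed graded variety and let $w_m$ be the exponents of $\sum[B_m]t^m$. For $n\geq1$ we have, in $\KH$,
\[ [A]\cdot[F_n(C(X,B))]=\sum_{\alpha\vdash n}g(\alpha)^{2g}\prod_{m\geq1}\Sym^{b_m(\alpha)}\big([X]\,w_m\big). \]
\end{theorem}
\begin{proof}
Take $U,V$ as in Lemma \ref{complete}, and write $C=C(X,B)$ and $S=\Sym(X\times V)$. For an integer $s\geq1$ put $T=U\sqcup(s-1)V$. Then $[T_m]=w_m+s[V_m]$, and $B\times\Sym(sV)\cong\Sym(T)$ by \eqref{sym}. Two applications of Lemma \ref{spread}, the second with a point in place of $B$, give bijective morphisms
\[ C\times S^s\longleftarrow C(X,B\times\Sym(sV))\cong C(X,\Sym(T))\longrightarrow\Sym(X\times T) \]
preserving the degree and $\pi$. Lemma \ref{isogeny} therefore yields
\begin{equation}\label{poly}
[A]\cdot[F_n(C\times S^s)]=\sum_{\alpha\vdash n}g(\alpha)^{2g}\prod_{m\geq1}\Sym^{b_m(\alpha)}\big([X]w_m+s[X][V_m]\big)
\end{equation}
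for all $s\geq1$.

Both sides of \eqref{poly} are polynomial functions of the integer $s\geq0$, with coefficients in $\KH\otimes\Q$. On the left, sort the points of $S^s$ by which of their $s$ entries are nonempty cycles. At most $n$ entries are nonempty in total degree $n$, so
\[ [F_n(C\times S^s)]=\sum_{j=0}^n\binom{s}{j}\,[F_n(C\times (S_+)^j)]. \]
On the right, $\Sym^b(c+sc')$ is the coefficient of $t^b$ in
\[ \zeta_c(t)\,\zeta_{c'}(t)^s=\zeta_c(t)\sum_{j\geq0}\binom{s}{j}\big(\zeta_{c'}(t)-1\big)^j, \]
and only $j\leq b$ contributes. Two polynomials that agree at all positive integers also agree at $s=0$. Since $\KH$ is torsion free, \eqref{poly} holds in $\KH$ for $s=0$, and this is the theorem.
\end{proof}

\section{Generalized Kummer schemes.}
Now let $X$ be smooth of dimension $d$ again, and let $H=\coprod_{m\geq0}H_m$ be the pointed graded variety of punctual Hilbert schemes of $\bA^d$.

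\begin{lemma}[cf. \cite{GLM2}]\label{hilb}
In $\KV$ we have $[K_n(X)]=[F_n(C(X,H))]$.
\end{lemma}
\begin{proof}
Partition $X$ into finitely many locally closed pieces $X_j$, each contained in an open set $\Omega_j$ with an \'etale map $f_j:\Omega_j\to\bA^d$. Let $X'=\coprod X_j$. For $x\in X_j$ and $\xi\in H_m$ with $m\geq1$, the translate $f_j(x)+\xi$ lifts uniquely to a subscheme $\xi_x\subset X$ supported at $x$ and mapping isomorphically onto it. Every length $m$ subscheme supported at $x$ arises from exactly one $\xi$. The lifting works in families over $X_j\times H_m$, because $f_j$ is \'etale and the family $f_j(x)+\xi$ is a nilpotent thickening of the section $f_j(x)$.

A disjoint union of flat families is flat, so $\sum(x_i,\xi_i)\mapsto\coprod(\xi_i)_{x_i}$ is a morphism on ordered tuples, and it descends to $C(X',H)_n\to\Hilb^n(X)$. This is bijective, since a finite subscheme is the disjoint union of its connected components. The natural morphism $C(X',H)_n\to C(X,H)_n$ is bijective too. Both commute with the maps to $A$, and (a) applies to the fibers over zero.
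\end{proof}

\subsection{Surfaces}
Let $\bL=[\bA^1]$. To make the exponents explicit, here and in Section \ref{virtual} only, we use Totaro's identity \cite[Lemma 4.4]{G},
\begin{equation}\label{totaro}
[\Sym^b(\bA^k\times Z)]=\bL^{kb}\,[\Sym^b(Z)].
\end{equation}
In particular $\zeta_{\bL^k}(t)=(1-\bL^kt)^{-1}$.

\begin{theorem}[{\cite[Theorem 3.2]{MS}}]\label{surface}
If $d=2$, then in $\KH$
\[ [A]\cdot[K_n(X)]=\sum_{\alpha\vdash n}g(\alpha)^{2g}\prod_{m\geq1}\bL^{(m-1)b_m(\alpha)}\,[\Sym^{b_m(\alpha)}(X)]. \]
\end{theorem}
\begin{proof}
By Ellingsrud and Str{\o}mme \cite{ES}, $\sum[H_m]t^m=\prod_{m\geq1}(1-\bL^{m-1}t^m)^{-1}$, so the exponents are $\bL^{m-1}$. Apply Lemma \ref{hilb}, Theorem \ref{labels} and \eqref{totaro}.
\end{proof}

\subsection{General case}

\begin{theorem}[{\cite[Theorem 3.4]{MS}}]\label{general}
Let $X$ be a smooth quasi-projective variety of any dimension $d$, Zariski locally trivial over an abelian variety $A$ of any dimension $g\geq0$. With $[W_m]$ defined by \eqref{W}, we have for all $n\geq1$, in $\KH$,
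\[ [A]\cdot[K_n(X)]=\sum_{\alpha\vdash n}g(\alpha)^{2g}\prod_{m\geq1}\Sym^{b_m(\alpha)}\big([X]\cdot[W_m]\big). \]
\end{theorem}
\begin{proof}
Combine Lemma \ref{hilb} with Theorem \ref{labels} for $B=H$.
\end{proof}

\section{Virtual motives in dimension three.}\label{virtual}
Let $d=3$. The virtual motives of the punctual Hilbert schemes were computed by Behrend, Bryan and Szendr\H{o}i \cite{BBS}. With the conventions of \cite[Section 4]{MS}, and after rescaling $t$ by $\bL^{3/2}$, their result reads
\begin{equation}\label{bbs}
\sum_{m\geq0}\bL^{3m/2}[H_m]_{\vir}\,t^m=\prod_{m\geq1}\prod_{k=0}^{m-1}\big(1-\bL^{m-1+k}t^m\big)^{-1}.
\end{equation}
The coefficient of $t^m$ is a polynomial in $\bL$ with nonnegative integer coefficients. Let $B_m$ be the corresponding disjoint union of affine spaces, and $B=\coprod B_m$.

The virtual motive of $K_n(X)$ is defined in \cite[Sections 4.1--4.2]{MS} by labelling configurations in $X$ with $[H_m]_{\vir}=\bL^{-3m/2}[B_m]$ instead of $[H_m]$, restricting to the fiber over zero, and multiplying by $\bL^{g/2}$. The rescaling contributes $\bL^{-3n/2}$ in degree $n$, so in our notation the definition is
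\[ [K_n(X)]_{\vir}=\bL^{(g-3n)/2}\,[F_n(C(X,B))]. \]
We also put $[A]_{\vir}=\bL^{-g/2}[A]$.

\begin{theorem}[{\cite[Theorem 4.2]{MS}}]\label{threefold}
If $d=3$, then in $\KH[\bL^{-1/2}]$
\[ [A]_{\vir}\cdot[K_n(X)]_{\vir}=\sum_{\alpha\vdash n}g(\alpha)^{2g}\prod_{m\geq1}\bL^{-\frac{(m+2)b_m(\alpha)}{2}}\,[\Sym^{b_m(\alpha)}(X\times\bP^{m-1})]. \]
\end{theorem}
\begin{proof}
The exponents of \eqref{bbs} are $\sum_{k=0}^{m-1}\bL^{m-1+k}=\bL^{m-1}[\bP^{m-1}]$. Apply Theorem \ref{labels} and \eqref{totaro}, and multiply by $\bL^{-3n/2}=\prod_m\bL^{-3m\,b_m(\alpha)/2}$. The exponent of $\bL$ in the $m$-th factor is then $(m-1-\tfrac{3m}{2})\,b_m(\alpha)=-\tfrac{m+2}{2}\,b_m(\alpha)$.
\end{proof}

\end{document}
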